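\documentclass[12pt]{amsart}

\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\textup{id}}
\newcommand{\lt}{\textup{lt}}
\newcommand{\inv}{^{-1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{Large ideals and exactness}
\author{Claude}
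\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the minimal exact and Morita compatible crossed-product functor of a second countable locally compact group is induced by a large ideal of the Fourier-Stieltjes algebra if and only if the group is exact. This solves a problem of Kaliszewski, Landstad, and Quigg. The large ideals whose coaction functors are exact are characterized by a finite-rank approximation property. Every large ideal for $SL(2,\R)$ has this property, whereas for a countable group containing $\F_2$ no Brown-Guentner ideal with $2<p<\infty$ gives an exact crossed product. An infinite Kazhdan group is constructed for which the full crossed product is the only exact one induced by a large ideal.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{bgw}, Baum, Guentner, and Willett respond to the counterexamples to the Baum-Connes conjecture with coefficients by replacing the reduced crossed product with the smallest crossed-product functor that is exact and Morita compatible. For an exact group $G$ nothing changes. For a nonexact group the functor is new, and its definition as an infimum gives no formula for the norm.

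In \cite{graded}, following Brown and Guentner \cite{bg}, Kaliszewski, Landstad, and Quigg introduced crossed products that do come with a formula. There is one for each large ideal $E$ of the Fourier-Stieltjes algebra $B(G)$. In \cite{klq} they factored this ``$E$-crossed product'' through a coaction functor $\tau_E$, and posed as their main problem whether the functor of \cite{bgw} is an $E$-crossed product. Behind this lies the question of which large ideals give exact functors at all \cite[Question~6.21]{klq}. In \cite{directed} they call $E$ \emph{exact} when $\tau_E$ is, and prove that the intersection of two exact large ideals is exact. The examples recorded in \cite{directed, proper} are $B(G)$ and, for exact groups, $B_r(G)$.

The closest approach to the main problem is that of Buss, Echterhoff, and Willett \cite{bew}. They show that the smallest exact crossed-product functor, with no Morita condition imposed, has group algebra $C^*_r(G)$. Hence that functor comes from a large ideal only when $G$ is exact. However, their proof that it is Morita compatible has a gap (see the erratum to \cite{bew}), so the conclusion does not transfer to the functor of \cite{bgw}. More recently, exactness of a discrete group has been characterized by the equality $\ell^\infty(G)\rtimes G=\ell^\infty(G)\rtimes_r G$ \cite{flz}. This concerns only the two extreme crossed products, and we do not use it.

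In this paper we solve the problem for all groups considered in \cite{bgw}: \emph{the minimal exact and Morita compatible crossed-product functor of a second countable locally compact group $G$ is induced by a large ideal if and only if $G$ is exact.} We then characterize the exact large ideals.

After the preliminaries, in Section~\ref{minimal} we prove the statement above, together with its analogue for coaction functors (Theorem~\ref{main}). We do not identify the group algebra of the minimal functor. We use only that it is a quotient of the image of $C^*(G)$ in $C_{ub}(G)\rtimes G$. Theorem~\ref{small} shows that if a large ideal this small has an exact crossed product, then $G$ acts amenably on a compact space. For $E=B_r(G)$ this is the theorem of Ozawa \cite{ozawa} and of Brodzki, Cave, and Li \cite{bcl}.

In Section~\ref{characterization} we show that the large ideal generated by a representation $\pi$ on $H$ is exact if and only if $\pi$ embeds, approximately in operator norm, into tensor products $u\otimes\pi$ in a way that uses only finitely many dimensions of the second factor $H$ (Theorem~\ref{exact ideals}). In Section~\ref{perturbations} we verify this condition for compact perturbations of tempered representations of exact groups. It follows that every large ideal for $SL(2,\R)$ is exact, and that free groups have a continuum of exact large ideals.

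In Section~\ref{nonexact} we turn to obstructions. Theorem~\ref{lp} shows that for $2<p<\infty$ the $L^p$-ideal of \cite{bg} has a nonexact crossed product whenever $G$ is a countable group containing $\F_2$. Theorem~\ref{kazhdan} gives an infinite group with property (T) for which $B(G)$ is the only large ideal with an exact crossed product. For this group no large ideal meets both aims of \cite{bgw}, namely exactness and removal of the Kazhdan projection. We also show that a greatest lower bound of functors $\tau_E$ need not come from a large ideal. These results answer \cite[Question~6.22]{klq} and the first part of \cite[Question~6.19]{klq}. The section ends with the questions that remain.

Appendix~\ref{lemmas} contains two lemmas, on graphs and on hyperbolic groups, that are needed only in Section~\ref{nonexact}.

\section{Preliminaries}\label{prelim}

Our terminology is that of \cite{klq}, whose statements we cite by their numbers in the arXiv version. The group $G$ is always locally compact and second countable, but $C^*$-algebras need not be separable. Coactions are full, injective, and nondegenerate, the tensor product $\otimes$ is the minimal one, and $\KK=\KK(L^2(G))$. Two crossed-product functors are regarded as equal when they define the same norms. We abbreviate ``unital completely positive'' to ucp.

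A coaction $(A,\delta)$ makes $A$ a $B(G)$-module, with $f\cdot a=(\id\otimes f)\delta(a)$. Put $A_c(G)=A(G)\cap C_c(G)$. By nondegeneracy, $A_c(G)\cdot A$ has dense span in $A$.

\subsection*{Large ideals}

A \emph{large ideal} is a nonzero, weak* closed, translation-invariant ideal $E$ of $B(G)$. It contains $B_r(G)$, and is the dual of a quotient $q_E:C^*(G)\to C^*_E(G)$. The functor $\tau_E$ takes $(A,\delta)$ to
\[
A^E=A/A_E,\qquad\text{where }A_E=\ker(\id\otimes q_E)\circ\delta .
\]
The \emph{$E$-crossed product} is $B\rtimes_E G=(B\rtimes G)^E$, and \emph{$E$-ization} is maximalization $A\mapsto A^m$ followed by $\tau_E$. For $2\le p<\infty$, the weak* closed span $E_p$ of the continuous positive definite functions in $L^p(G)$ is a large ideal.

For a unitary representation $\pi$ of $G$ on $H$, write $\delta_\pi=(\id\otimes\pi)\circ\delta$. The coaction identity gives
\begin{equation}\label{iterate}
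\delta_{u\otimes\pi}=(\delta_u\otimes\id)\circ\delta_\pi .
\end{equation}
We say $\pi$ \emph{generates} $E$ if $H$ is separable and $E$ is the smallest weak* closed ideal containing the coefficients of $\pi$. For example, a faithful separable representation of $C^*_E(G)$ generates $E$. If $\pi$ generates $E$ and $u$ is faithful on $C^*(G)$, then $u\otimes\pi$ is a faithful representation of $C^*_E(G)$ and $\delta_u$ is injective. Thus \eqref{iterate} gives $A_E=\ker\delta_\pi$.

For a finite-rank projection $P$ on $H$, put
\[
\delta_P(a)=(1\otimes P)\delta_\pi(a)(1\otimes P)\in A\otimes B(PH).
\]
This is the matrix $[f_{jk}\cdot a]$, where the $f_{jk}$ are the coefficients of $\pi$ in an orthonormal basis of $PH$. If $P_n\uparrow1$ then $\|\delta_{P_n}(a)\|\uparrow\|\delta_\pi(a)\|$.

\subsection*{Exactness}

Let $\pi$ generate $E$. By \cite[Proposition~6.7]{klq}, $E$ is exact if and only if
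\begin{equation}\label{test}
\inf_{b\in I}\|\delta_\pi(a-b)\|\le\|\delta^I_\pi(a+I)\|\qquad(a\in A)
\end{equation}
for every coaction $(A,\delta)$ and every strongly invariant ideal $I$. Here $\delta^I$ is the quotient coaction.

If $E$ is exact then so is the $E$-crossed product \cite[Proposition~4.24]{klq}. The $E$-crossed product is exact if and only if $E$-ization is, because dual coactions are maximal and there is a natural isomorphism
\begin{equation}\label{duality}
A\rtimes_\delta G\rtimes_E G\cong (A^m)^E\otimes\KK
\end{equation}
\cite[Remark~6.11]{klq}. For $E=B_r(G)$ both $\tau_E$ and $E$-ization are normalization, so $B_r(G)$ is exact if and only if $G$ is.

\subsection*{Continuous parts}

Let $M$ be a von Neumann algebra with a point-weak* continuous action $\alpha$ of $G$. The elements with norm continuous orbit maps form a weak* dense $C^*$-subalgebra $M_c$. It contains $f*x=\int f(s)\alpha_s(x)\,ds$ for all $f\in C_c(G)$ and $x\in M$, and these elements are norm dense in $M_c$.

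\begin{lem}\label{extend}
Let $M$ and $N$ be von Neumann algebras with $G$-actions. Every equivariant ucp map $\phi:M_c\to N$ extends to an equivariant ucp map $\widetilde\phi:M\to N$ such that $f*\widetilde\phi(x)=\phi(f*x)$ for $f\in C_c(G)$ and $x\in M$.
\end{lem}

\begin{proof}
Let $(h_i)$ be an approximate identity of probability densities in $C_c(G)$, and let $\widetilde\phi$ be a point-weak* cluster point of the maps $x\mapsto\phi(h_i*x)$. The map $y\mapsto f*y$ is normal, and
\[
f*\phi(h_i*x)=\phi((f*h_i)*x)\to\phi(f*x).
\]
This proves the formula. An element $y\in N$ is determined by the elements $f*y$, so the formula implies that $\widetilde\phi$ is equivariant and extends $\phi$.
\end{proof}

We will tensor such maps although they are not normal. If $\phi:M\to N$ is ucp and $R$ is a von Neumann algebra, there is a unique ucp map $\phi\otimes\id:M\vt R\to N\vt R$ satisfying
\[
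(\id\otimes\omega)\circ(\phi\otimes\id)=\phi\circ(\id\otimes\omega)\qquad(\omega\in R_*).
\]
Indeed, under the identification $M\vt R=CB(R_*,M)$ \cite[Chapter~7]{er} it is composition with $\phi$. If $\phi$ is equivariant and $G$ also acts on $R$, the formula shows that $\phi\otimes\id$ is equivariant for the diagonal actions.

The next lemma and its proof come from \cite[Section~3]{bew}.

\begin{lem}\label{closure}
Suppose that the $E$-crossed product is exact. Let $(\theta,v)$ be a nondegenerate covariant representation of an action on $A$ that factors through $A\rtimes_E G$, and let $M=\theta(A)''$. Then $(\id,v)$ factors through $M_c\rtimes_E G$.
\end{lem}

\begin{proof}
Choose a directed set such that every $x\in M$ is the strong* limit of $\theta(a_i)$ for some bounded net $(a_i)$ in $A$ indexed by it. Let $B$ be the $C^*$-algebra of bounded nets $(a_i)$ on which $G$ acts norm continuously and for which $\theta(a_i)$ converges strong*. The limit is an equivariant homomorphism $\rho:B\to M_c$. If $\theta(a_i)\to x$ and $f\in C_c(G)$, then $(f*a_i)$ belongs to $B$ and has image $f*x$. Hence $\rho$ is surjective.

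For $b\in C_c(G,B)$, the operator $(\rho\times v)(b)$ is the strong limit of $(\theta\times v)(b_i)$. By functoriality, $\rho\times v$ therefore factors through $B\rtimes_E G$. It vanishes on $C_c(G,\ker\rho)$, which by exactness is dense in the kernel of $B\rtimes_E G\to M_c\rtimes_E G$.
\end{proof}

\section{The minimal exact and Morita compatible functors}\label{minimal}

Let $\lt$ be left translation on $L^\infty(G)$, and put $D=L^\infty(G)_c=C_{ub}(G)$. For an action on $B$ let
\[
J(B)=\ker\bigl(B\rtimes G\to(B\otimes D)\rtimes G\bigr).
\]
By \cite[Section~5]{bgw}, $B\mapsto(B\rtimes G)/J(B)$ is an exact and Morita compatible crossed-product functor. Put
\[
E_D=J(\C)^\perp\subset B(G).
\]
Our aim is to show that no large ideal inside $E_D$ has an exact crossed product unless $G$ is exact.

Let $\Pi$ be the representation $a\mapsto\int a(s)\lambda_s\,ds$ of $D\rtimes G$ on $L^2(G)$. It is induced from evaluation at $e$, so it factors through $D\rtimes_r G$. Let
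\[
\mathcal C=\{a\in C_c(G,D):a=a^*\text{ and }a(s)\ge0\text{ for all }s\in G\}.
\]

\begin{lem}\label{schur}
For $a\in\mathcal C$, the norm of $a$ in the full crossed product is
\[
\|\Pi(a)\|=\sup\{\<\Pi(a)\xi,\xi\>:\xi\in L^2(G),\ \|\xi\|=1\}.
\]
\end{lem}

\begin{proof}
The displayed equality holds because $\Pi(a)$ is self-adjoint and preserves nonnegative functions. Fix $c>\|\Pi(a)\|$. We bound the full norm by a Schur test, for which we need a test function whose ratios lie in $D$.

Choose $b\in C_c(G)$ with $b\ge0$ and $\int b<1$, such that $U=\{b>0\}$ is symmetric and contains $e$ and $\supp a$. Put
\[
\beta=\sum_{n\ge1}b^{*n},\qquad k=\Pi(a)+\epsilon\lambda(\beta),
\]
where $\epsilon>0$ is so small that $\|k\|<c$. For $r\in U$ write $a_r(s)=\lt_r(a(r\inv s))$, so that $\lambda_r\Pi(a)=\Pi(a_r)$, and define $b_r$ and $\beta_r$ likewise. The functions $a_r-a$ and $b_r-b$ are supported in the compact set $\overline{U^2}\subset U^3$, on which $b^{*3}$ is strictly positive. Hence there is a bounded function $\gamma$ on $U$, tending to $0$ at $e$, such that
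\[
\|a_r(s)-a(s)\|+|b_r(s)-b(s)|\le\gamma(r)b^{*3}(s)\qquad(s\in G).
\]
It follows that $|\beta_r-\beta|\le\gamma(r)\beta$, and then that
\begin{equation}\label{harnack}
|\lambda_rk\xi-k\xi|\le\gamma(r)(1+\epsilon\inv)\,k\xi\qquad(0\le\xi\in L^2(G)).
\end{equation}

Take a strictly positive $\xi_0\in L^2(G)$ and put $h=\sum_{n\ge1}c^{-n}k^n\xi_0$. Then $h>0$ almost everywhere, $\Pi(a)h\le kh\le ch$, and $h=k\xi$ for some $\xi\ge0$. By \eqref{harnack}, the functions
\[
t(s)=(\lambda_sh)/h\qquad(s\in U)
\]
lie in $L^\infty(G)$, and $\|t(r)-1\|\to0$ as $r\to e$. The identity $t(rs)=t(r)\lt_r(t(s))$ now shows that $t$ is norm continuous on $U$, that $t(s)\in D$, and that $t(s)$ has inverse $\lt_s(t(s\inv))$. The element $d=\int a(s)t(s)\,ds$ of $D$ satisfies $dh=\Pi(a)h$, so $d\le c$. Since $a=a^*$, we also have
\[
\int\lt_{s\inv}\bigl(a(s)t(s)\inv\bigr)\,ds=\int\Delta(s)\inv a(s\inv)t(s\inv)\,ds=d .
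\]

Finally, let $(\theta,v)$ be a covariant representation of $D$, and let $\eta$ be a unit vector. By the Cauchy-Schwarz inequality,
\[
2|\<\theta(a(s))v_s\eta,\eta\>|\le\<\theta(a(s)t(s))\eta,\eta\>+\<\theta(a(s)t(s)\inv)v_s\eta,v_s\eta\>.
\]
Integration gives $|\<(\theta\times v)(a)\eta,\eta\>|\le\<\theta(d)\eta,\eta\>\le c$.
\end{proof}

For the rest of this section, $M$ is the von Neumann algebra generated by $D$ in the universal representation of $D\rtimes G$. It is maximal abelian on its standard Hilbert space $L^2(M)$. The action is implemented there by a unitary representation $\kappa$ that preserves the positive cone.

\begin{lem}\label{koopman}
The covariant representation $(\id,\kappa)$ of $D$ on $L^2(M)$ factors through $D\rtimes_r G$.
\end{lem}

\begin{proof}
The positive cone spans $L^2(M)$. So it suffices to show that the state $\omega_\xi$ of $D\rtimes G$ defined by a unit vector $\xi\ge0$ vanishes on $\ker\Pi$.

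The positive functionals of norm at most $1$ that vanish on $\ker\Pi$ form a weak* compact convex set. By Lemma~\ref{schur}, for each $a\in\mathcal C$ this set contains an $\omega$ with $\omega(a)\ge\omega_\xi(a)$. Since $\mathcal C$ is convex, the minimax theorem gives one $\omega$ that works for all $a\in\mathcal C$. We claim that $\omega=\omega_\xi$.

Realize $\omega$ by a vector $\eta$, with $\|\eta\|\le1$, in a nondegenerate covariant representation $(\theta,v)$. Let $0\le f\in D$. Testing on $fg+(fg)^*$, where the probability densities $g\in C_c(G)$ concentrate at $s$, we get
\begin{equation}\label{dominate}
\re\<\theta(f)v_s\eta,\eta\>\ge\<f\kappa_s\xi,\xi\>.
\end{equation}
For $s=e$, since $\|\eta\|\le\|\xi\|$, this forces $\eta$ and $\xi$ to define the same measure $m$ on the spectrum of $D$. By covariance, $v_s\eta$ and $\kappa_s\xi$ then define the same measure $m'$.

Let $\nu$ be the complex measure $f\mapsto\<\theta(f)v_s\eta,\eta\>$. The Cauchy-Schwarz inequality gives $|\nu|\le\sqrt{mm'}$, where the right side is the geometric mean of the two measures. On the other hand, $\xi$ and $\kappa_s\xi$ are positive and $D$ is weak* dense in $M$, so $f\mapsto\<f\kappa_s\xi,\xi\>$ is exactly $\sqrt{mm'}$. Thus \eqref{dominate} gives $\re\nu\ge\sqrt{mm'}\ge|\nu|$, and hence $\nu=\sqrt{mm'}$. As $s$ was arbitrary, the claim follows.
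\end{proof}

The use of Arveson's theorem in the next proof is modeled on \cite{matsumura, bewmem}, where exactness of $G$ is a hypothesis rather than the conclusion.

\begin{thm}\label{small}
Let $E\subset E_D$ be a large ideal whose crossed product is exact. Then $G$ acts amenably on the spectrum of $D$, and so $G$ is exact.
\end{thm}

\begin{proof}
By Lemma~\ref{koopman}, $(\id,\kappa)$ factors through $D\rtimes_E G$. By Lemma~\ref{closure}, it factors through $M_c\rtimes_E G$.

Let $\iota\times w$ and $\theta\times v$ be faithful nondegenerate representations of $M_c\rtimes G$ and $D\rtimes G$ on $H$ and $L$, respectively. Since $E\subset E_D$, we have $\ker v\subset\ker q_E$ in $C^*(G)$. Thus $M_c\rtimes_E G$ is a quotient of the range $C$ of $(\iota\otimes1)\times(w\otimes v)$. We obtain a unital homomorphism from $M(C)\subset B(H\otimes L)$ to $B(L^2(M))$ such that
\[
\iota(x)\otimes1\mapsto x\quad(x\in M_c),\qquad w_s\otimes v_s\mapsto\kappa_s\quad(s\in G).
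\]
Extend it to a ucp map $\Psi$ on $B(H\otimes L)$. The displayed elements lie in the multiplicative domain, so $\Psi$ is an equivariant $M_c$-bimodule map. Put $N=\iota(M_c)''$. Since $M_c$ is commutative, $N\vt B(L)$ commutes with $\iota(M_c)\otimes1$. Therefore
\[
\Psi(N\vt B(L))\subset(M_c)'=M .
\]

Lemma~\ref{extend} extends $\iota$ and $\theta$ to equivariant ucp maps $\widetilde\iota:M\to N$ and $\widetilde\theta:L^\infty(G)\to B(L)$. The composition
\[
M\vt L^\infty(G)\xrightarrow{\widetilde\iota\otimes\id}N\vt L^\infty(G)\xrightarrow{\id\otimes\widetilde\theta}N\vt B(L)\xrightarrow{\Psi}M
\]
is equivariant and ucp, and takes $x\otimes1$ to $x$ for $x\in M_c$. Restrict it to the continuous part of its domain, and let $\Theta$ be the extension given by Lemma~\ref{extend}. For every $x\in M$ and $f\in C_c(G)$ we have $f*\Theta(x\otimes1)=f*x$, so $\Theta(x\otimes1)=x$.

Thus $\Theta:M\vt L^\infty(G)\to M$ is an equivariant conditional expectation; that is, the action on $M$ is amenable. Bearden and Crann proved that an action on a commutative $C^*$-algebra is topologically amenable if the action on this enveloping von Neumann algebra is amenable \cite[Theorem~1.2 and Corollary~4.14]{bc}. The spectrum of $D$ is compact, and a group with a topologically amenable action on a compact space is exact \cite[Theorem~7.2]{ad}.
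\end{proof}

Let $\tau$ be the minimal exact and Morita compatible coaction functor. As in \cite[Question~6.22]{klq}, let $E_\tau$ be the large ideal with $C^*(G)^\tau=C^*_{E_\tau}(G)$. The next proof transports the ideals $J(B)$ to coactions; compare \cite{tensorD}.

\begin{lem}\label{coaction bound}
$E_\tau\subset E_D$.
\end{lem}

\begin{proof}
Each $J(B)$ is weakly invariant, being the kernel of a morphism of dual coactions. For an equivariant imprimitivity bimodule $X$ there is a bimodule homomorphism $X\rtimes G\to(X\otimes D)\rtimes G$. As in the proof of \cite[Proposition~6.10]{klq}, it follows that the ideals $J(B)$ correspond under equivariant Morita equivalence.

For a coaction $(A,\delta)$, define an ideal $A^m_\sigma$ of $A^m$ by requiring that the natural isomorphism $A\rtimes_\delta G\rtimes G\cong A^m\otimes\KK$ take $J(A\rtimes_\delta G)$ onto $A^m_\sigma\otimes\KK$. This isomorphism takes the double dual coaction to a coaction exterior equivalent to $\delta^m\otimes_*\id$, so $A^m_\sigma$ is weakly invariant. By \eqref{duality} for $B_r(G)$, it lies in the kernel of normalization. Hence $A^\sigma=A^m/A^m_\sigma$ defines a coaction functor. It is exact because $A\mapsto A^\sigma\otimes\KK$ is a composition of two exact functors. It is Morita compatible by the first paragraph and \cite[Lemma~4.15]{klq}. Therefore $\tau\le\sigma$.

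For $A=C^*(G)$ and $E=E_\tau$ this gives $A^m_\sigma\subset A_E$. By \eqref{duality}, $J(B)\subset(B\rtimes G)_E$ for $B=C^*(G)\rtimes_{\delta_G}G$. Since $B$ is equivariantly Morita equivalent to $\C$ and $\tau_E$ is Morita compatible, we conclude that $J(\C)\subset\ker q_E$.
\end{proof}

\begin{thm}\label{main}
For a second countable locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is exact.
\item The minimal exact and Morita compatible crossed-product functor is the $E$-crossed product for some large ideal $E$.
\item The minimal exact and Morita compatible coaction functor agrees on maximal coactions with $\tau_E$, equivalently with $E$-ization, for some large ideal $E$.
\end{enumerate}
\end{thm}

\begin{proof}
If $G$ is exact, the two minimal functors are the reduced crossed product and normalization, and we take $E=B_r(G)$. Under either (2) or (3), the $E$-crossed product is exact. Moreover $E\subset E_D$, by minimality in case (2) and by Lemma~\ref{coaction bound} in case (3). Now apply Theorem~\ref{small}.
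\end{proof}

\section{Exact large ideals}\label{characterization}

Condition (2) below is analogous to the operator norm localization property, which characterizes property A \cite{sako}. The passage from exactness to finite-rank compressions is patterned on the theory of exact operator spaces \cite{pisier}. The additional feature here is the representation $u$ in (3), which is arbitrary and need not be related to $E$.

\begin{thm}\label{exact ideals}
Let $\pi$ be a representation of $G$ on $H$ that generates the large ideal $E$. The following are equivalent:
\begin{enumerate}
\item $E$ is exact.
\item For all $g\in A_c(G)$ and $\epsilon>0$ there is a finite-rank projection $P$ on $H$ such that, for every coaction $(A,\delta)$ and every $a\in A$,
\[
\|\delta_\pi(g\cdot a)\|\le\|\delta_P(g\cdot a)\|+\epsilon\|a\| .
\]
\item For all compact $K\subset G$ and $\epsilon>0$ there are a unitary representation $u$ of $G$ on a Hilbert space $L$, a finite-rank projection $P$ on $H$, and an isometry $V:H\to L\otimes PH$ such that
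\[
\|(u_s\otimes\pi_s)V-V\pi_s\|\le\epsilon\qquad(s\in K).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(3) implies (2). Fix $h\in A_c(G)$ with $h\ge0$ and $\int h=1$. Apply (3) to a compact set $K$ containing $\supp h$ and $\supp g\cdot\supp h$. Put
\[
\sigma=u\otimes\pi,\qquad V_t=\sigma_tV\pi_t^*,\qquad W=\int h(t)V_t\,dt .
\]
Then $\|V_t-V\|\le\epsilon$ for $t\in K$, and so $\|W-V\|\le\epsilon$. With $k_t(s)=g(s)h(s\inv t)$ we have
\[
g(s)\bigl(V^*\sigma_sW-\pi_s\bigr)=\int_Kk_t(s)\,V^*(V_t-V)\pi_s\,dt\qquad(s\in G).
\]
The map $t\mapsto k_t\in A(G)$ is continuous, and $\|k_t\|\le\|g\|\|h\|$ in the $A(G)$-norm. Taking matrix coefficients turns the last display into an identity of Bochner integrals in $B(G)$. Letting these act on $a$, we get, as a weak integral,
\begin{multline*}
(1\otimes V^*)\delta_\sigma(g\cdot a)(1\otimes W)-\delta_\pi(g\cdot a)\\
=\int_K\bigl(1\otimes V^*(V_t-V)\bigr)\delta_\pi(k_t\cdot a)\,dt .
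\end{multline*}
By \eqref{iterate}, $(1\otimes V^*)\delta_\sigma(g\cdot a)(1\otimes V)$ is a compression of $(\delta_u\otimes\id)(\delta_P(g\cdot a))$. Hence
\[
\|\delta_\pi(g\cdot a)\|\le\|\delta_P(g\cdot a)\|+\epsilon\|g\|\bigl(1+|K|\,\|h\|\bigr)\|a\|,
\]
where $|K|$ is the Haar measure of $K$. Since $h$ and $K$ do not depend on $\epsilon$, this proves (2).

\medskip
(2) implies (1). Let $I$ be a strongly invariant ideal of $(A,\delta)$. It is enough to prove \eqref{test} for $a$ in the span of $A_c(G)\cdot A$. Choose $g\in A_c(G)$ with $g\cdot a=a$, let $\epsilon>0$, and take $P$ from (2).

Let $(d_i)$ be an approximate identity of positive contractions for $I$. By strong invariance, $\delta(d_i)-d_i\otimes1\to0$ strictly in $M(I\otimes C^*(G))$. So for every $f\in B(G)$ the elements
\[
f\cdot(ad_i)-(f\cdot a)d_i=(\id\otimes f)\bigl(\delta(a)(\delta(d_i)-d_i\otimes1)\bigr)
\]
of $I$ tend weakly to $0$. After passing to convex combinations, we may assume that they tend to $0$ in norm when $f$ is $g$ or one of the finitely many coefficients $f_{jk}$ defining $\delta_P$. Put $b_i=a-ad_i$. Then $\|b_i\|\le\|a\|$, $\|g\cdot b_i-b_i\|\to0$, and
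\[
\lim_i\|\delta_P(b_i)\|=\lim_i\bigl\|[(f_{jk}\cdot a)(1-d_i)]\bigr\|=\|\delta^I_P(a+I)\|.
\]
By (2), $\limsup_i\|\delta_\pi(b_i)\|\le\|\delta^I_\pi(a+I)\|+\epsilon\|a\|$. This gives \eqref{test}.

\medskip
(1) implies (3). Let $U$ be a relatively compact open set containing $K\cup\{e\}$, let $0<\eta<1/3$, and choose finite-rank projections $P_n\uparrow1$ on $H$. Give $M_m\otimes C^*(G)$ the coaction $\id\otimes\delta_G$. We claim that some $P=P_n$ satisfies
\begin{equation}\label{local}
\|\delta_\pi(a)\|\le\|\delta_P(a)\|+\eta^2\|a\|\qquad(m\ge1,\ a\in M_m\otimes C_c(U)).
\end{equation}

Suppose not. Then there are $a_n\in M_{m_n}\otimes C_c(U)$, of norm $1$ in $A_n=M_{m_n}\otimes C^*(G)$, such that
\begin{equation}\label{violate}
\|\delta_\pi(a_n)\|>\|\delta_{P_n}(a_n)\|+\eta^2 .
\end{equation}
Let $\mathcal A\subset\prod A_n$ be the $*$-algebra of bounded sequences of functions $b_n\in C_c(G,M_{m_n})$ supported in a common compact set. Let $A$ be its closure, and let $B(G)$ act coordinatewise. We regard $A\otimes C^*(G)$ as a subalgebra of $\prod M(A_n\otimes C^*(G))$, and define $\delta$ on $A$ coordinatewise.

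For $c\in A_c(G)$ put $c_t'(s)=c(s\inv t)$ and $c_t''(s)=c(st)$. For $b\in\mathcal A$, a change of variables in each coordinate gives
\[
\delta(b)(1\otimes c)=\int(c_t'\cdot b)\otimes t\,dt,\qquad
b\otimes c=\int\delta(c_t''\cdot b)(1\otimes t)\,dt .
\]
The functions $t\mapsto c_t'\cdot b$ and $t\mapsto c_t''\cdot b$ belong to $C_c(G,A)$. Approximating them in $L^1(G,A)$ by sums of elementary tensors shows that $\delta(A)(1\otimes C^*(G))$ has closed span $A\otimes C^*(G)$. Injectivity and the coaction identity hold coordinatewise. Thus $\delta$ is a coaction on $A$, and $I=\bigoplus A_n$ is a strongly invariant ideal. Applying \eqref{test} to $a=(a_n)$, we obtain
\begin{align*}
\limsup_n\|\delta_\pi(a_n)\|&\le\|\delta^I_\pi(a+I)\|=\sup_k\|\delta^I_{P_k}(a+I)\|\\
&=\sup_k\limsup_n\|\delta_{P_k}(a_n)\|\le\limsup_n\|\delta_{P_n}(a_n)\| .
\end{align*}
This contradicts \eqref{violate}, and the claim is proved.

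Applying the trivial representation of $G$ shows that $\|(\id\otimes\pi)(a)\|\le\|\delta_\pi(a)\|$ for $a\in M_m\otimes C^*(G)$. So by \eqref{local} the map
\[
(\delta_P(x),\eta x)\mapsto\pi(x)\qquad(x\in C_c(U)),
\]
defined on a subspace of $(C^*(G)\otimes B(PH))\oplus C^*(G)$, has completely bounded norm at most $1+\eta$. Extend it to the whole algebra with the same norm, and factor its restriction to the first summand through a representation \cite[Appendix~B]{bo}. This gives a unitary representation $u$ on some $L$, and contractions $V_0,W:H\to L\otimes PH$, such that with $\sigma=u\otimes\pi$
\[
\|\pi(x)-(1+\eta)W^*\sigma(x)V_0\|\le(1+\eta)\eta\|x\|_1\qquad(x\in C_c(U)).
\]
Letting $x$ concentrate at $s\in U$, we get $\|\pi_s-W^*\sigma_sV_0\|\le3\eta$. Therefore $\|\sigma_sV_0-W\pi_s\|\le\sqrt{6\eta}$. Taking $s=e$ gives $|V_0|\ge1-3\eta$ and $\|V_0-W\|\le\sqrt{6\eta}$. Hence the isometry $V=V_0|V_0|\inv$ satisfies the estimate in (3) with $\epsilon=2\sqrt{6\eta}+6\eta$.
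\end{proof}

\begin{cor}\label{llp}
The conditions of Theorem~\ref{exact ideals} imply that $E$-ization and the $E$-crossed product are exact. The converse holds if $G$ is discrete and $C^*(G)$ has the local lifting property, for example if $G$ is free.
\end{cor}

\begin{proof}
The first statement was noted in Section~\ref{prelim}. For discrete $G$, the algebra $A$ in the proof that (1) implies (3) is $(\prod M_{m_n})\otimes C^*(G)$. Under the local lifting property this is also the maximal tensor product \cite[Section~13.2]{bo}, so it is the full crossed product of a trivial action. That proof then uses only exactness of the $E$-crossed product.
\end{proof}

\section{Exact ideals from compact perturbations}\label{perturbations}

\begin{prop}\label{compact}
Let $G$ be exact, and let $\pi$ and $\pi^0$ be representations of $G$ on the same nonzero separable Hilbert space $H$. Suppose that $\pi^0$ is weakly contained in $\lambda$, and that $s\mapsto\pi_s-\pi^0_s$ is a norm continuous map into $\KK(H)$. Then $\pi$ generates an exact large ideal.
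\end{prop}

\begin{proof}
We verify Theorem~\ref{exact ideals}(3). Fix a compact set $K$, and write $\approx$ for a norm approximation, uniform on $K$, that can be made as close as we like. For an isometry $V$ and unitaries $X$ and $Y$,
\[
\|V^*XV-Y\|\le\|XV-VY\|\le(2\|V^*XV-Y\|)^{1/2},
\]
so we may pass freely between compressions and intertwiners.

The representation $\pi^0$ generates the exact ideal $B_r(G)$. By Theorem~\ref{exact ideals} there are $u$, $L$, $P$, and an isometry $V_0:H\to L\otimes PH$ with $V_0^*(u_s\otimes\pi^0_s)V_0\approx\pi^0_s$. Let $\lambda'$ be the infinite multiple of $\lambda$, acting on $L'$. By Fell absorption $\lambda'\otimes\pi\cong\lambda'$, so weak containment gives an isometry $W:PH\to L'\otimes H$ with
\[
W^*(\lambda'_s\otimes\pi_s)W\approx P\pi^0_sP .
\]
After a small perturbation, $W$ maps into $L'\otimes P'H$ for some finite-rank projection $P'$. Put $u'=u\otimes\lambda'$ and $V_1=(1\otimes W)V_0$. Then $(u'_s\otimes\pi_s)V_1\approx V_1\pi^0_s$.

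If $P_n\uparrow1$ are finite-rank projections, the functions $s\mapsto\pi_sP_n\pi_s^*-P_n$ tend weakly to $0$ in $C(K,\KK(H))$. Also, $\{\pi_s-\pi^0_s:s\in K\}$ is a compact subset of $\KK(H)$. So some convex combination $d$ of the $P_n$ satisfies
\[
\pi_sd\approx d\pi_s\qquad\text{and}\qquad(\pi_s-\pi_s^0)(1-d)^{1/2}\approx0 .
\]
The isometry $V\xi=d^{1/2}\xi\oplus V_1(1-d)^{1/2}\xi$ approximately intertwines $\pi$ with $(1\oplus u')\otimes\pi$. Its range involves only the finite-dimensional subspace $dH+P'H$ of the last tensor factor.
\end{proof}

\begin{cor}\label{sl2}
Every large ideal of $B(SL(2,\R))$ is exact.
\end{cor}

\begin{proof}
Let $G=SL(2,\R)$, which is exact. For $0\le\nu<1/2$ let $\pi^\nu$ be the spherical representation with parameter $\nu$. It is tempered for $\nu=0$ and belongs to the complementary series otherwise. Wiersma \cite{wiersma} showed that the large ideals are $B(G)$ and the $E_p$ with $2\le p<\infty$. Here $E_2=B_r(G)$, and $\pi^\nu$ has its coefficients in $E_p$ precisely when $\nu\le1/2-1/p$. Thus every proper large ideal is generated by some $\pi^\nu$.

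In Bargmann's model \cite{bargmann} all the $\pi^\nu$ act on $\ell^2(\mathbb Z)$, with the same action of $SO(2)$. The raising operator is the shift with weights $\sqrt{(n+1/2)^2-\nu^2}$, and the lowering operator is minus its adjoint. The finitely supported vectors are a core for each generator. As $|n|\to\infty$, the difference between these weights and those for $\nu=0$ tends to $0$. Hence $d\pi^\nu(X)=d\pi^0(X)+C_X$ for $X$ in the Lie algebra, where $C_X$ is compact and linear in $X$. By Duhamel's formula, $c(s)=\pi^\nu_s-\pi^0_s$ satisfies
\[
c(\exp X)=\int_0^1\pi^\nu_{\exp tX}\,C_X\,\pi^0_{\exp(1-t)X}\,dt ,
\]
which is compact and has norm at most $\|C_X\|$. Since $G$ is connected and $c(st)=c(s)\pi^\nu_t+\pi^0_sc(t)$, the map $c$ is compact-valued and norm continuous on $G$. Now apply Proposition~\ref{compact}.
\end{proof}

\begin{ex}\label{haagerup}
Let $G=\F_r$ with $r\ge2$, and let $0<z<1$. Haagerup's positive definite function $z^{|s|}$ \cite{haagerup} defines a representation $\pi$ that permutes a total family of vectors $(\xi_x)_{x\in G}$ with $\<\xi_x,\xi_y\>=z^{|x\inv y|}$. Let $x'$ be $x$ with its last letter deleted. Then
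\[
\eta_e=\xi_e,\qquad\eta_x=(1-z^2)^{-1/2}(\xi_x-z\xi_{x'})\quad(x\ne e)
\]
is an orthonormal basis, and $\pi_s\eta_x=\eta_{sx}$ for $|x|>|s|$. So, as observed by Pytlik and Szwarc \cite{ps}, $\pi$ is a finite-rank perturbation of $\lambda$. By Proposition~\ref{compact}, the large ideal $E(z)$ that it generates is exact.

Okayasu \cite{okayasu} proved that $z^{|\cdot|}\in E_p$ if and only if $z\le(2r-1)^{-1/p}$. Hence the exact large ideals $E(z)$ with $(2r-1)^{-1/2}<z<1$ are all distinct.
\end{ex}

\begin{rem}
For $z$ in this range, choose $p>2$ with $z^2<(2r-1)^{-1/p}<z$. Then $E(z)E(z)\subset E_p$ but $E(z)\not\subset E_p$. So an exact large ideal need not be the weak* closed span of its products, contrary to \cite[Corollary~6.9]{klq}. The proof of that corollary applies exactness to an ideal of $C^*(G)$ that is only weakly invariant. Nothing in the present paper depends on it.
\end{rem}

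\section{Nonexact ideals from labelled graphs}\label{nonexact}

In this section $G$ is countable and discrete. Let $S$ be a finite alphabet with a fixed-point-free involution $s\mapsto s\inv$ and a map $S\to G$ that respects inverses. Put $\mu=|S|\inv\sum_{s\in S}s$.

\begin{defn}
A \emph{labelled graph} is a finite connected $3$-regular graph $X$ whose oriented edges carry letters of $S$, such that opposite edges carry inverse letters and the three edges leaving a vertex carry distinct letters. If $W$ is a set of words, $X$ \emph{avoids $W$ up to length $R$} when no nonbacktracking path of length at most $R$ has its label in $W$.
\end{defn}

Let $v^X_s\in B(\ell^2X)$ be the sum of the matrix units $e_{xy}$ over the edges $x\to y$ labelled $s$, and put
\[
T_X=\sum_{s\in S}v^X_s\otimes s .
\]
We write $\|T_X\|_E$ for its norm in $B(\ell^2X)\otimes C^*_E(G)$. If $Y$ is a right $G$-set, then $Y\times X$ is a $3$-regular graph, with an edge $(c,x)\to(cs,y)$ for each edge $x\to y$ labelled $s$. On $\ell^2(Y\times X)$, the element $T_X$ acts as the adjacency operator.

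Let $\mathsf A$ be the adjacency operator of the $3$-regular tree, whose norm is $2\sqrt2$. Fix a root $o$, and put $f_z=z^{d(o,\cdot)}$ for $0<z<1$. Then
\begin{equation}\label{radial}
\mathsf Af_z\le(2z+z\inv)f_z,\qquad\text{with equality away from }o .
\end{equation}

Let $\pi$ be a representation of the free group on $S$ on a separable Hilbert space. Fix projections $P_\ell\uparrow1$ on that space, with $P_\ell$ of rank at most $\ell$. Let $W_\pi$ consist of the words $w$, of any length $\ell\ge1$, such that
\[
\|P_\ell\pi(w)P_\ell\|>2^{-\ell/2}.
\]
Suppose that $\|(\pi\otimes\overline\pi)(\mu)\|\le\rho$. The average of $\tr(P_\ell\pi(w)P_\ell\pi(w)^*)$ over all words of length $\ell$ is the Hilbert-Schmidt inner product $\<(\pi\otimes\overline\pi)(\mu)^\ell P_\ell,P_\ell\>$, which is at most $\ell\rho^\ell$. By Markov's inequality,
\begin{equation}\label{rare}
|W_\pi\cap S^\ell|\le(4\rho)^\ell|S|^\ell .
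\end{equation}

\begin{prop}\label{obstruction}
Suppose that the $E$-crossed product is exact, and that $q_E$, as a representation of the free group on $S$, is weakly contained in $\pi$. If $X_n$ avoids $W_\pi$ up to length $n$ for each $n$, then
\[
\limsup_n\|T_{X_n}\|_E\le2\sqrt2 .
\]
\end{prop}

\begin{proof}
Let $G$ act trivially on $B=\prod B(\ell^2X_n)$ and on $I=\bigoplus B(\ell^2X_n)$. Let $b_s$ be the image of $(v_s^{X_n})_n\otimes s$ in $(B/I)\rtimes G$. The upper limit in the statement is at most the distance from $(T_{X_n})_n$ to $I\rtimes_EG$ in $B\rtimes_EG$. By exactness this distance is $\|\sum_sb_s\otimes q_E(s)\|$. So it suffices to prove $\|R_1\|\le2\sqrt2$, where
\[
R_\ell=\sum_wb_w\otimes\pi(w),
\]
the sum is over reduced words of length $\ell$, and $b_w$ is the product of the $b_s$ along $w$.

The operator $R_1$ is self-adjoint. Since the graphs are $3$-regular, we have $R_1^2=R_2+3$ and $R_1R_\ell=R_{\ell+1}+2R_{\ell-1}$ for $\ell\ge2$. These are the relations of the distance operators on the tree. Thus $R_1^m=\sum_\ell c_{m\ell}R_\ell$, where $c_{m\ell}$ is the number of walks of length $m$ between two given vertices of the tree at distance $\ell$.

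Let $N_\ell$ be the size of a sphere of radius $\ell$ in the tree. Each $b_w$ is a partial isometry, and $\sum b_wb_w^*=\sum b_w^*b_w=N_\ell$ when $w$ ranges over the reduced words of length $\ell$. The factorization $b_w\otimes x_w=(b_w\otimes1)(1\otimes x_w)(b_w^*b_w\otimes1)$ therefore gives
\[
\Bigl\|\sum_wb_w\otimes x_w\Bigr\|\le N_\ell\max\{\|x_w\|:b_w\ne0\}
\]
for any operators $x_w$. By hypothesis $b_w=0$ for reduced $w\in W_\pi$. Hence, for all $j$ and $\ell$,
\[
\|(1\otimes P_j)R_\ell(1\otimes P_j)\|\le N_\ell\,2^{(j-\ell)/2};
\]
for $\ell\le j$ this uses only that $\pi(w)$ is unitary. With $z=2^{-1/2}$, \eqref{radial} now yields
\[
\|(1\otimes P_j)R_1^m(1\otimes P_j)\|\le2^{j/2}(\mathsf A^mf_z)(o)\le2^{j/2}(2\sqrt2)^m .
\]
So every vector in the range of some $1\otimes P_j$ has spectral measure supported in $[-2\sqrt2,2\sqrt2]$. These vectors are dense.
\end{proof}

The following should be contrasted with Corollary~\ref{sl2}, since it applies to every lattice in $SL(2,\R)$.

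\begin{thm}\label{lp}
If $G$ contains $\F_2$ and $2<p<\infty$, then the $E_p$-crossed product is not exact. Hence neither is $E_p$-ization nor $\tau_{E_p}$.
\end{thm}

\begin{proof}
Let $S$ consist of the free generators, and their inverses, of a free subgroup of $G$ of large rank. Let $\pi$ be a faithful separable representation of $C^*_{E_p}(G)$. For $f\in\ell^p(G)$, H\"older's inequality gives
\[
|\<\mu^m,f\>|\le\|\mu^m\|_2^{2/p}\|f\|_p\le\|\lambda(\mu)\|^{2m/p}\|f\|_p .
\]
It follows that $\|q_{E_p}(\mu)\|\le\|\lambda(\mu)\|^{2/p}$. Since $E_p$ is an ideal, the same bound holds for $\|(\pi\otimes\overline\pi)(\mu)\|$. Now $\|\lambda(\mu)\|\le2|S|^{-1/2}$. So for large $|S|$, \eqref{rare} and Lemma~\ref{labelling}, applied to $W_\pi\cup\{ss\inv:s\in S\}$, give labelled graphs avoiding $W_\pi$ up to any length.

Choose $2^{-1/2}<z<2^{-1/p}$ and put $\theta=2z+z\inv>2\sqrt2$. By Proposition~\ref{obstruction}, it is enough to show that $\|T_X\|_{E_p}\ge\theta$ for every labelled graph $X$.

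Nonempty reduced words are nontrivial in $G$, so the graph $G\times X$ is a forest. The group $G$ acts freely on it from the left. The kernel $z^{d(a,b)}$, taken to be $0$ between different components, is positive definite \cite{haagerup}. It defines a representation $\sigma$ of $G$ that permutes a total family of unit vectors $\xi_a$, $a\in G\times X$. Their coefficients lie in $\ell^p(G)$ because $2z^p<1$. Thus $\sigma$ factors through $C^*_{E_p}(G)$. For $\zeta=\sum_x\delta_x\otimes\xi_{(e,x)}$ we have
\[
\<(\id\otimes\sigma)(T_X)^m\zeta,\zeta\>=|X|\,(\mathsf A^mf_z)(o).
\]
The function $g=f_z-f_{1/(2z)}$ satisfies $0\le g\le f_z$ and vanishes only at $o$. So \eqref{radial} gives $\mathsf Ag\ge\theta g$. Hence $(\mathsf A^mf_z)(o)\ge\theta^{m-1}(\mathsf Ag)(o)$, where $(\mathsf Ag)(o)>0$. Taking $m$th roots finishes the proof.
\end{proof}

The group in the next theorem is a variant of Gromov's random groups \cite{gromov}.

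\begin{thm}\label{kazhdan}
There is an infinite finitely generated group $G$ with property \textup{(T)} such that $B(G)$ is the only large ideal whose crossed product is exact. In fact, every infinite hyperbolic group with property \textup{(T)} has such a quotient.
\end{thm}

\begin{proof}
Let $G_0$ be an infinite hyperbolic group with property (T), for instance a cocompact lattice in $Sp(2,1)$. Let $S_0$ be a finite symmetric generating set containing $e$. Put $S=S_0^k\times\{\pm1\}$, where $(s_1,\dots,s_k,\pm1)$ represents $(s_1\cdots s_k)^{\pm1}$. By property (T), for large $k$ the element $\mu$ has norm at most $\rho=1/100$ in every representation of $G_0$ without invariant vectors. Define $\alpha>0$ by $(|S|+1)^\alpha=2$.

Call a representation \emph{weakly mixing} if it has no nonzero finite-dimensional subrepresentation. Since $C^*(G_0)$ is separable, some countable sum $\pi$ of cyclic weakly mixing representations of $G_0$ weakly contains all weakly mixing representations. Then $\pi\otimes\overline\pi$ has no invariant vectors, so \eqref{rare} holds.

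We construct surjections $G_0\to G_1\to\cdots$ of infinite hyperbolic groups. Given $G_n$, let $W_n$ be the set of words $w$ whose value in $G_n$ has $S$-length less than $\alpha|w|$. At most $2^\ell$ elements of $G_n$ have length less than $\alpha\ell$. Since $\ell^2(G_n)$ has no invariant vectors, each is represented by at most $\rho^\ell|S|^\ell$ words of length $\ell$. So the proportion of words of length $\ell$ in $W_\pi\cup W_n$ is at most $(4\rho)^\ell+(2\rho)^\ell\le16^{-\ell}$. Also, $W_n$ contains every $ss\inv$.

By Lemma~\ref{labelling}, there is a labelled graph $X_n$ that avoids $W_\pi\cup W_n$ up to any prescribed length $R\ge n$. In a hyperbolic group, paths that are quasigeodesic on a sufficiently large scale are uniformly quasigeodesic \cite[Chapter~3, Theorem~1.4]{cdp}. So for large $R$ the labelling embeds $\pi_1(X_n)$ in $G_n$ as a quasiconvex free subgroup. Lemma~\ref{filling} gives an infinite hyperbolic quotient $G_{n+1}$ of $G_n$ in which this subgroup has finite image.

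Let $G$ be the direct limit. It has property (T). It is infinite, since otherwise it would be finitely presented and hence equal to some $G_n$. Each $\pi_1(X_n)$ has finite image in $G$, so the graph $G\times X_n$ has finite components. Therefore $\|T_{X_n}\|_E\ge3$ for all $n$ and all large ideals $E$.

Suppose that $E\ne B(G)$. If a nonzero finite-dimensional representation $\sigma$ had its coefficients in $E$, then $1=\sum_j|\sigma_{1j}|^2$ would lie in the ideal $E$. So a faithful representation of $C^*_E(G)$ is weakly mixing, and as a representation of $G_0$ it is weakly contained in $\pi$. Since $3>2\sqrt2$, Proposition~\ref{obstruction} shows that the $E$-crossed product is not exact.
\end{proof}

\begin{rem}
For this group, the intersection of the large ideals with exact $E$-ization is $B(G)$. On the other hand $1\notin E_D$, because a state of $D\rtimes G$ extending the trivial character would restrict to an invariant mean on $D$. By Lemma~\ref{coaction bound}, $E_\tau\ne B(G)$. Together with Theorem~\ref{main}, this answers both parts of \cite[Question~6.22]{klq} in the negative.
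\end{rem}

The same operators settle the first part of \cite[Question~6.19]{klq}.

\begin{prop}\label{glb}
For a free group $G$ of sufficiently large finite rank, there are large ideals $F_1\supset F_2\supset\cdots$ such that the greatest lower bound of the functors $\tau_{F_k}$ is not $\tau_F$ for any large ideal $F$.
\end{prop}

\begin{proof}
Let $G$ be free on $S$, where $|S|\ge256$. We choose labelled graphs $X_n$ and integers $2<\ell_1<\ell_2<\cdots$ such that, for $m<n$, no reduced word of length $\ell_m$ labels paths in both $X_m$ and $X_n$. Lemma~\ref{labelling} allows this inductively, provided that after choosing $X_m$ we take $\ell_m$ so large that $3|X_m|2^{\ell_m}\le(|S|/16)^{\ell_m}$. Put $\Gamma_n=\pi_1(X_n)\subset G$. No nontrivial element is conjugate into both $\Gamma_m$ and $\Gamma_n$ for $m\ne n$, since the powers of its cyclic reduction would label paths in both graphs.

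Let $F_k$ be generated by the permutation representation $\sigma_k$ on $Y_k=\bigsqcup_{m\ge k}\Gamma_m\backslash G$. The graph $Y_k\times X_k$ has a finite component, so $\|T_{X_k}\|_{F_k}\ge3$. For $n<k$ the graph $Y_k\times X_n$ is a forest. In any representation $u\otimes\sigma_k$, the element $T_{X_n}$ acts as an adjacency operator of this forest with unitary weights. Thus $\|T_{X_n}\|_{F_k}\le2\sqrt2$ for $n<k$.

Give $A=(\prod B(\ell^2X_n))\otimes C^*(G)$ the coaction $\id\otimes\delta_G$. For any large ideal $E$, the element $T=(T_{X_n})_n$ has norm $\sup_n\|T_{X_n}\|_E$ in $A^E$. By \cite[Theorem~4.9]{klq}, the greatest lower bound takes $A$ to its quotient by the closure of the increasing union $\bigcup_kA_{F_k}$. There $T$ has norm at least $3$. If this functor were $\tau_F$, evaluation at $C^*(G)$ would give $F=\bigcap_kF_k$. But then $T$ would have norm at most $2\sqrt2$ in $A^F$.
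\end{proof}

\begin{q}
Theorem~\ref{exact ideals} characterizes exactness of $\tau_E$ for every $G$, but we have shown that it characterizes exactness of $E$-ization only under the hypothesis of Corollary~\ref{llp}. Can $E$-ization be exact when $\tau_E$ is not?
\end{q}

\begin{q}
Does every group have a smallest exact large ideal? This is the remaining part of \cite[Question~6.19]{klq}. By Theorem~\ref{small}, for a nonexact group such an ideal cannot be contained in $E_D$.
\end{q}

\appendix

\section{Graph and group lemmas}\label{lemmas}

The idea of labelling graphs of large girth by means of the Lov\'asz local lemma is taken from Osajda \cite{osajda}.

\begin{lem}\label{labelling}
Let $W$ be a set of nonempty words over $S$ that contains $ss\inv$ for every $s\in S$. Suppose that $|W\cap S^\ell|\le16^{-\ell}|S|^\ell$ for all $\ell$. Then for every $R$ there is a labelled graph that avoids $W$ up to length $R$.
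\end{lem}

\begin{proof}
We may assume $R\ge2$. Take a finite connected $3$-regular graph of girth greater than $R$, and label its edges independently and uniformly, giving opposite orientations inverse letters. To each oriented nonbacktracking path of length $\ell\le R$ attach the event that its label lies in $W$. The edges of such a path are distinct, so the event has probability at most $16^{-\ell}$. It is independent of the family of events whose paths share no edge with it. At most $\ell k2^k$ paths of length $k$ do share an edge with it.

Give the events of length $k$ the weight $8^{-k}$. Then
\[
8^{-\ell}\prod_{k\ge1}(1-8^{-k})^{\ell k2^k}\ge8^{-\ell}\Bigl(1-\sum_{k\ge1}k4^{-k}\Bigr)^\ell=\Bigl(\frac5{72}\Bigr)^\ell\ge16^{-\ell}.
\]
This is the hypothesis of the local lemma \cite[Lemma~5.1.1]{as}, so for some labelling none of the events occurs. Since no nonbacktracking path is then labelled $ss\inv$, the edges leaving each vertex carry distinct letters.
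\end{proof}

We use the following result of Agol, Groves, and Manning, which is the inductive step in their proof of \cite[Theorem~A.1]{agol}. Quasiconvex subgroups of hyperbolic groups have finite height, and the height is $0$ exactly for finite subgroups. Finitely generated free groups are virtually special.

\begin{thm}[Agol-Groves-Manning]\label{agm}
Let $H$ be an infinite quasiconvex virtually special subgroup of a hyperbolic group $\Gamma$. Then $\Gamma$ is hyperbolic relative to subgroups $Q_1,\dots,Q_m$, each having a finite-index subgroup conjugate into $H$, with the following property. For every finite $\Sigma\subset\Gamma\setminus\{e\}$ there are finite-index normal subgroups $N_i$ of $Q_i$, disjoint from $\Sigma$, such that $\overline\Gamma=\Gamma/\<\!\<N_1,\dots,N_m\>\!\>$ is hyperbolic and the image of $H$ in $\overline\Gamma$ is quasiconvex, virtually special, and of smaller height than $H$.
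\end{thm}

\begin{lem}\label{filling}
Let $\Gamma$ be an infinite hyperbolic group with property \textup{(T)}, and let $H$ be a quasiconvex virtually special subgroup. Then $H$ has finite image in some infinite hyperbolic quotient of $\Gamma$.
\end{lem}

\begin{proof}
Property (T) passes to quotients. By induction on the height, it therefore suffices to show that if $H$ is infinite then the group $\overline\Gamma$ in Theorem~\ref{agm} can be chosen infinite.

An infinite virtually special group has a finite-index subgroup that maps onto $\mathbb Z$, so it does not have property (T). Hence $H$ has infinite index in $\Gamma$, and the $Q_i$ are proper subgroups. By \cite[Corollaries~1.7 and~4.5]{osin06}, $\Gamma$ is then hyperbolic relative to $Q_0,Q_1,\dots,Q_m$ for some infinite virtually cyclic subgroup $Q_0$. The Dehn filling theorem \cite[Theorem~1.1]{osin07} provides a finite set $\Sigma\subset\Gamma\setminus\{e\}$ such that, whenever normal subgroups $N_i$ of $Q_i$ $(0\le i\le m)$ are disjoint from $\Sigma$, each $Q_i/N_i$ embeds in $\Gamma/\<\!\<N_0,\dots,N_m\>\!\>$. Take $N_0$ trivial, and take $N_1,\dots,N_m$ from Theorem~\ref{agm} for this $\Sigma$. Then $Q_0$ embeds in $\overline\Gamma$.
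\end{proof}

\end{document}
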